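\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\length}{\lambda}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lc}{H}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ul}{\underline}
\newcommand{\Se}{S_{\epsilon}}

\begin{document}

\title{A short proof of the continuity of Hilbert--Kunz multiplicity and F-signature}
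\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra and Smirnov proved that the Hilbert--Kunz multiplicity of a reduced quotient of a Cohen--Macaulay ring by a parameter sequence varies continuously under $\m$-adic perturbation of the sequence, and that so does the F-signature if the ring is Gorenstein. We give a short proof, based on Nakayama's lemma and an elementary inequality of lengths. A second use of the same inequality shows that the quotient need not be reduced, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

How much of a singularity is determined by finitely many terms of its equations? The element $xy\in k[[x,y,t]]$ defines a union of two planes, while each of the nearby elements $xy+t^n$ defines a normal surface. So no truncation determines the singularity itself, but one can still hope that its numerical invariants move only slightly.

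For isolated singularities even the isomorphism class is stable. This was proved for hypersurfaces by Samuel (\cite{Samuel}), and extended by Hironaka (\cite{Hironaka}) and by Cutkosky and Srinivasan (\cite{CS}). For non-isolated singularities, Srinivas and Trivedi (\cite{ST}) showed that a small perturbation of a parameter sequence in a Cohen--Macaulay ring does not change the Hilbert--Samuel function of the quotient.

The invariants that concern us are defined by Frobenius. Let $(S,\m,k)$ be a Noetherian local ring of dimension $d$ and prime characteristic $p$, and let $I$ be an ideal of finite colength. The Hilbert--Kunz multiplicity of $I$ and, when $S$ is F-finite, the F-signature of $S$ are
\[
\ehk(I,S)=\lim_{e\to\infty}\frac{\length(S/I^{[p^e]})}{p^{ed}},
\qquad
\s(S)=\lim_{e\to\infty}\frac{\frk(F^e_*S)}{p^{ed}[k:k^{p^e}]}.
\]
Here $\length$ is length, $F^e_*$ is restriction of scalars along the $e$th Frobenius, and $\frk$ is the largest rank of a free summand. We write $\ehk(S)=\ehk(\m,S)$. The first limit exists by Monsky (\cite{Monsky}). The second was introduced by Huneke and Leuschke (\cite{HL}) and exists by Tucker (\cite{Tucker}).

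Our purpose is to give a short proof of the following result of Polstra and Smirnov (\cite[Theorem~1.3]{PS}).\footnote{We refer throughout to the corrected arXiv version of \cite{PS}. The theorem is stated there for complete $R$, an assumption that we will not need.}

\begin{Theorem}[Corollaries~\ref{HK} and~\ref{Fsig}]\label{main}
Let $(R,\m,k)$ be an F-finite Cohen--Macaulay local ring of characteristic $p>0$, and let $f_1,\ldots,f_c$ be part of a system of parameters such that $R/(f_1,\ldots,f_c)$ is reduced. For every $\delta>0$ there is an $N$ such that, for all $\epsilon_1,\ldots,\epsilon_c\in\m^N$,
\[
|\ehk(R/(f_1,\ldots,f_c))-\ehk(R/(f_1+\epsilon_1,\ldots,f_c+\epsilon_c))|<\delta
\]
and, if $R$ is Gorenstein,
\[
|\s(R/(f_1,\ldots,f_c))-\s(R/(f_1+\epsilon_1,\ldots,f_c+\epsilon_c))|<\delta .
\]
\end{Theorem}

As in \cite{PS}, we show that the Hilbert--Kunz functions of the perturbed rings $S$ converge uniformly. The argument of \cite{PS} uses two injections, one from a free module to $F_*S$ and one in the opposite direction. To control them under perturbation it needs the Cohen--Gabber theorem, the stability of discriminants and of generic separability, and a lemma of Hochster and Huneke. De Stefani and Smirnov (\cite{DS}) carried that argument over to other ideals and to F-rational signature. Cox-Steib (\cite{CoxSteib}) extended it, again through discriminants, to certain rings that are not Cohen--Macaulay.

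We use only one map, from a free module to $F_*S$, and we do not need it to be injective. Such a map is just a list of elements, so it is defined for all perturbations at once, and Nakayama's lemma controls its cokernel. Modulo a parameter ideal its source and target have the same length, and for this reason the one cokernel bounds the error in both directions (Lemma~\ref{compare}). No Noether normalization, separability or discriminant is involved. The whole proof is in Sections~\ref{prelim} and~\ref{proof}.

In Section~\ref{ext} we apply the same lemma to a different map and remove the reducedness hypothesis. This answers \cite[Question~4.5]{PS} and is, to our knowledge, new.

\begin{Theorem}[Corollary~\ref{rate}]\label{general}
Let $(R,\m,k)$ be a Cohen--Macaulay local ring of characteristic $p>0$, and let $f_1,\ldots,f_c$ be part of a system of parameters. There is a constant $C$ such that, for all $N\gg0$ and all $\epsilon_1,\ldots,\epsilon_c\in\m^N$,
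\[
|\ehk(R/(f_1,\ldots,f_c))-\ehk(R/(f_1+\epsilon_1,\ldots,f_c+\epsilon_c))|\leq C/N .
\]
If $R$ is Gorenstein and F-finite, the same holds for F-signature.
\end{Theorem}

Several ingredients are borrowed. Comparing $F_*S$ with a free module of the same rank goes back to Monsky, and the resulting convergence estimates were developed in \cite{Tucker, PT}. Nakayama's lemma is applied to perturbations in \cite{ST} and, for modules, in \cite[Section~2]{CoxSteib}. The passage from Hilbert--Kunz multiplicity to F-signature is the one used in \cite[Section~3]{DS}. Finally, Lemma~\ref{compare} rests on a familiar principle: if the sum of two lengths is known, upper bounds for both determine each. Dai and Yang (\cite{DY}) recently used this principle for a different problem in mixed characteristic.

\section{Preliminary results}\label{prelim}

From now on $q$, $q'$ and $Q$ are powers of $p$, and $\mu(I)$ is the minimal number of generators of $I$. An underlined letter denotes a sequence of elements.

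If $M$ is a finitely generated module over a local ring and $\ul t=t_1,\ldots,t_n$ is a sequence with $\length(M/(\ul t)M)<\infty$, then
\begin{equation}\label{filtration}
\length\big(M/(\ul t)^{[q]}M\big)\leq q^n\length\big(M/(\ul t)M\big),
\end{equation}
with equality when $\ul t$ is $M$-regular. This follows by filtering by the powers of one $t_i$ at a time.

The next lemma has nothing to do with the characteristic.

\begin{Lemma}\label{compare}
Let $\phi\colon X\to Y$ be a map between modules of the same finite length over a commutative ring, and let $Z$ be its cokernel. If $\fa=(z_1,\ldots,z_n)$ with $n\geq1$, then
\[
|\length(X/\fa X)-\length(Y/\fa Y)|\leq n\length(Z).
\]
\end{Lemma}

\begin{proof}
The cokernel of $X/\fa X\to Y/\fa Y$ is a quotient of $Z$, so
\[
\length(Y/\fa Y)\leq\length(X/\fa X)+\length(Z).
\]
The cokernel of $\fa X\to\fa Y$ is a quotient of $Z^{\oplus n}$, by way of $(y_i)\mapsto\sum z_iy_i$. So $\length(\fa Y)\leq\length(\fa X)+n\length(Z)$. Subtracting this from $\length(Y)=\length(X)$ gives
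\[
\length(Y/\fa Y)\geq\length(X/\fa X)-n\length(Z).\qedhere
\]
\end{proof}

We quote two classical formulas, the first due to Kunz and the second to Huneke and Leuschke.

\begin{Proposition}\label{classical}
Let $(S,\m,k)$ be an F-finite local ring.
\begin{enumerate}
\item {\rm(\cite[Proposition~2.3]{Kunz})} If $P$ is a prime ideal and $K$ is the fraction field of $S/P$, then $[K:K^p]=p^{\dim S/P}[k:k^p]$.
\item {\rm(\cite[Theorem~11]{HL})} If $S$ is Gorenstein and $J$ is generated by a system of parameters, then $\s(S)=\length(S/J)-\ehk(J:\m,S)$.\footnote{We recall the reason, to make clear that $S$ need not be reduced and $k$ need not be perfect. Let $d=\dim S$, let $E=\lc^d_\m(S)$ be the injective hull of $k$, and let $M=F^e_*S$. The map $k\otimes M\to E\otimes M$ has Matlis dual $\Hom(M,\widehat S)\to\Hom(M,k)$, so its image has length $\frk(M)$. As $M$ is maximal Cohen--Macaulay, $M/JM$ embeds in $E\otimes M$, and the image in question is $(J:\m)M/JM$. Now divide by $p^{ed}[k:k^{p^e}]$ and let $e\to\infty$.}
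\end{enumerate}
\end{Proposition}

\section{The main theorem and its applications}\label{proof}

For the rest of the paper $(R,\m,k)$ is a Cohen--Macaulay local ring of characteristic $p$. We extend $\ul f=f_1,\ldots,f_c$ to a system of parameters by $\ul x=x_1,\ldots,x_d$, and put
\[
J=(\ul f,\ul x),\qquad \Se=R/(\ul f+\ul\epsilon),\qquad S_0=R/(\ul f).
\]
We also fix an ideal $I\supseteq J$. The cases that matter are $I=\m$ and $I=J:\m$. We write $\ul\epsilon\in\fa$ when every $\epsilon_i$ lies in $\fa$, and we use the same letter for an ideal of $R$ and for its image in $\Se$.

\begin{Lemma}[cf.\ {\cite[Lemmas~1 and~2]{ST}}]\label{basic}
\leavevmode
\begin{enumerate}
\item If $\ul\epsilon\in\m J$, then $J=(\ul f+\ul\epsilon,\ul x)$, the ring $\Se$ is Cohen--Macaulay with system of parameters $\ul x$, and $\length(\Se/J^{[q]})=q^d\length(R/J)$ for all $q$.
\item If $\ul\epsilon\in\m J^{[q]}$, then $\Se/(\ul x)^{[q]}=S_0/(\ul x)^{[q]}$. Hence $\Se/I^{[Q]}=S_0/I^{[Q]}$ for all $Q\leq q$.
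\end{enumerate}
\end{Lemma}

\begin{proof}
If $\ul\epsilon\in\m J^{[q]}$, then Nakayama's lemma gives $(\ul f+\ul\epsilon)+(\ul x)^{[q]}=(\ul f)+(\ul x)^{[q]}$, which is (2). For $q=1$ this says that $\ul f+\ul\epsilon,\ul x$ generate $J$, so they form a regular sequence. Now (1) follows from the case of equality in \eqref{filtration}.
\end{proof}

If $d=0$, then $\Se=S_0$ for $\ul\epsilon\in\m J$ and there is nothing to prove. We assume from now on that $d\geq1$.

\subsection{Continuity of Hilbert--Kunz multiplicity}

The following estimate is \cite[Theorem~3.5]{PS} when $I=\m$.

\begin{Theorem}\label{uniform}
Suppose that $R$ is F-finite and $S_0$ is reduced. There are $C$ and $N$ such that, for all $\ul\epsilon\in\m^N$ and all $q$,
\[
\big|\length(\Se/I^{[pq]})-p^d\length(\Se/I^{[q]})\big|\leq Cq^{d-1}.
\]
\end{Theorem}

\begin{proof}
Put $\rho=p^d[k:k^p]$. Since $S_0$ is reduced and equidimensional, Proposition~\ref{classical}(1) shows that $F_*S_0$ becomes free of rank $\rho$ over the total ring of fractions of $S_0$. Choose $\rho$ elements of $F_*R$ that give a basis, and let $G\subseteq F_*R$ be their $R$-span. For every $\ul\epsilon$ these elements define an exact sequence
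\[
\Se^{\oplus\rho}\xrightarrow{\ \phi_\epsilon\ }F_*\Se\longrightarrow M_\epsilon\longrightarrow0 .
\]
By construction $\dim M_0<d$, so there is a sequence $\ul t=t_1,\ldots,t_{d-1}$ in $J$ such that $\ell=\length(M_0/(\ul t)M_0)$ is finite.

We have $M_\epsilon/(\ul t)M_\epsilon=F_*R/U_\epsilon$, where
\[
U_\epsilon=G+(\ul t)F_*R+F_*\big((\ul f+\ul\epsilon)R\big).
\]
As $\m U_0$ has finite colength in $F_*R$, we can choose $N$ with $F_*(\m^N)\subseteq\m U_0$ and $\m^N\subseteq\m J$. Let $\ul\epsilon\in\m^N$. Then $U_\epsilon+\m U_0=U_0$, so $U_\epsilon=U_0$ by Nakayama's lemma. Therefore, by \eqref{filtration},
\[
\length\big(M_\epsilon/J^{[q]}M_\epsilon\big)\leq\length\big(M_\epsilon/(\ul t)^{[q]}M_\epsilon\big)\leq \ell q^{d-1}.
\]

Reducing $\phi_\epsilon$ modulo $J^{[q]}$ gives a map
\[
(\Se/J^{[q]})^{\oplus\rho}\longrightarrow F_*(\Se/J^{[pq]})
\]
with cokernel $M_\epsilon/J^{[q]}M_\epsilon$. Since $F_*$ multiplies lengths by $[k:k^p]$, Lemma~\ref{basic}(1) shows that both sides have length $\rho q^d\length(R/J)$. So Lemma~\ref{compare} applies with $\fa=I^{[q]}$, and yields
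\[
\big|\rho\length(\Se/I^{[q]})-[k:k^p]\length(\Se/I^{[pq]})\big|\leq\mu(I)\,\ell q^{d-1}.
\]
It remains to divide by $[k:k^p]$.
\end{proof}

Taking $I=\m$ in the next corollary gives the first half of Theorem~\ref{main}.

\begin{Corollary}\label{HK}
Suppose that $R$ is F-finite and $S_0$ is reduced. For every $\delta>0$ there is an $N$ such that $|\ehk(I,\Se)-\ehk(I,S_0)|<\delta$ for all $\ul\epsilon\in\m^N$.
\end{Corollary}

\begin{proof}
Take $C$ and $N$ from Theorem~\ref{uniform}, and put $h_q(\ul\epsilon)=q^{-d}\length(\Se/I^{[q]})$. For $\ul\epsilon\in\m^N$ we have $|h_{pq}(\ul\epsilon)-h_q(\ul\epsilon)|\leq C/(2q)$. Summing over $q,pq,p^2q,\ldots$ gives
\[
|\ehk(I,\Se)-h_q(\ul\epsilon)|\leq C/q .
\]
Fix $q>2C/\delta$ and enlarge $N$ so that $\m^N\subseteq\m J^{[q]}$. Then $h_q(\ul\epsilon)=h_q(0)$ by Lemma~\ref{basic}(2), and so $|\ehk(I,\Se)-\ehk(I,S_0)|\leq2C/q<\delta$.
\end{proof}

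\subsection{Continuity of F-signature}

The second half of Theorem~\ref{main} needs no further estimates.

\begin{Corollary}\label{Fsig}
Suppose that $R$ is Gorenstein and F-finite and that $S_0$ is reduced. For every $\delta>0$ there is an $N$ such that $|\s(\Se)-\s(S_0)|<\delta$ for all $\ul\epsilon\in\m^N$.
\end{Corollary}

\begin{proof}
Put $I=J:_R\m$ and let $\ul\epsilon\in\m J$. By Lemma~\ref{basic}(1), the ring $\Se$ is Gorenstein, $J\Se$ is generated by a system of parameters, and $\Se/J\Se=R/J$. In particular $J\Se:\m=I\Se$, so Proposition~\ref{classical}(2) gives
\begin{equation}\label{signature}
\s(\Se)=\length(R/J)-\ehk(I,\Se).
\end{equation}
Now apply Corollary~\ref{HK}.
\end{proof}

\section{Extensions, examples and questions}\label{ext}

\subsection{Reducedness}

If $S_0$ is not reduced, then $F_*S_0$ is not generically free and the proof of Theorem~\ref{uniform} does not start. Instead we compare $S_0$ with $\Se$ directly. There is in general no $R$-linear map between them with small cokernel. However, Lemma~\ref{compare} only asks for a map, modulo $J^{[Q]}$, that commutes with the generators of $I^{[Q]}$. We construct one from two classical tools: the diagonal idempotent of a finite algebra, and the use of $p$th powers to improve an approximate idempotent.

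In the next theorem $R$ need not be F-finite and $S_0$ need not be reduced.

\begin{Theorem}\label{direct}
There are $C$ and $q_0$ such that, for all $q\geq q_0$, all $\ul\epsilon\in\m J^{[q]}$ and all $Q$,
\[
\big|\length(\Se/I^{[Q]})-\length(S_0/I^{[Q]})\big|\leq CQ^d/q .
\]
\end{Theorem}

\begin{proof}
We may assume that $R$ is complete. Choose a coefficient field $k\subseteq R$, and let $A=k[[x_1,\ldots,x_d]]$, with maximal ideal $\n$. By Lemma~\ref{basic}(1), the rings $S=S_0$ and $T=\Se$ are finite Cohen--Macaulay extensions of $A$. So they are free $A$-modules, both of rank $\length(R/J)$.

We first make some choices that depend only on $S$. Let $\Delta$ be the kernel of the multiplication map $S\otimes_AS\to S$. Over the fraction field of $A$ the ring $S\otimes_AS$ becomes Artinian, so some power $\Delta^b$, $b\geq1$, becomes generated by an idempotent. Write this idempotent as $w/a$, with $w\in\Delta^b$ and $0\neq a\in\n$. Since $S\otimes_AS$ is torsion-free over $A$, we have
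\[
(a-w)\Delta^b=0,\qquad\text{and in particular}\qquad w^2=aw .
\]
Extend $a$ to a system of parameters $a,\ul t$ of $A$, and choose $q_0\geq b$ with $\n^{[q_0]}\subseteq(a^3,\ul t)$.

Now let $q\geq q_0$ and $\ul\epsilon\in\m J^{[q]}$. By Lemma~\ref{basic}(2) we may assume that $Q=qq'$. The ring $\Lambda=T\otimes_AS$ acts on $H=\Hom_A(S,T)$ by $((y\otimes y')\psi)(u)=y\psi(y'u)$. Because $T/\n^{[q]}T=S/\n^{[q]}S$, the pair $\Lambda$, $H$ agrees modulo $\n^{[q]}$ with the pair $S\otimes_AS$, $\Hom_A(S,S)$. Choose $v\in\Lambda$ and $\theta\in H$ that agree modulo $\n^{[q]}$ with $w$ and $\id_S$. The ideal $\Delta$ kills $\id_S$ and contains $z\otimes1-1\otimes z$ for each $z\in R$. Hence
\begin{equation}\label{three}
v\theta\in\n^{[q]}H,\qquad v^2-av\in\n^{[q]}\Lambda,\qquad (a-v)(z\otimes1-1\otimes z)^q\in\n^{[q]}\Lambda .
\end{equation}
The map we will use is
\[
\phi=(a-v)^{q'}\theta=a^{q'}\theta-v^{q'}\theta\colon\ S\longrightarrow T .
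\]

We claim that its cokernel $M$ is small. The first two relations in \eqref{three} and the identity
\[
v^{j+1}\theta=av^j\theta+(v^2-av)v^{j-1}\theta
\]
show by induction that $v^j\theta\in(a^{j+1},\ul t)H$ for all $j\geq1$. Thus $\phi\equiv a^{q'}(\theta-a\eta)$ modulo $(\ul t)H$ for some $\eta\in H$. The map $\theta-a\eta$ is the identity modulo $\n$, so it is surjective. It follows that $M/(\ul t)M=T/(a^{q'},\ul t)T$, and \eqref{filtration} gives
\[
\length(M/\n^{[Q]}M)\leq Q^{d-1}\length\big(T/(a^{q'},\ul t)T\big)=\length(R/J)\length\big(A/(a,\ul t)\big)\,Q^d/q .
\]

Next, raise the third relation in \eqref{three} to the power $q'$ and apply it to $\theta$. We obtain
\[
z^Q\phi(u)\equiv\phi(z^Qu)\pmod{\n^{[Q]}T}\qquad\text{for all }z\in R,\ u\in S .
\]
Write $I=(z_1,\ldots,z_n)$. Then the induced map $S/\n^{[Q]}S\to T/\n^{[Q]}T$ is linear over the subring $B=k[z_1^Q,\ldots,z_n^Q]$ of $R$. For the modules at hand, lengths over $A$, $B$ and $R$ are all dimensions over $k$. The source and target both have length $Q^d\length(R/J)$, and the cokernel is $M/\n^{[Q]}M$. Their quotients by $\fa=(z_1^Q,\ldots,z_n^Q)B$ are $S/I^{[Q]}$ and $T/I^{[Q]}$, because $\ul x\in I$. Lemma~\ref{compare} now gives the theorem, with $C=n\length(R/J)\length(A/(a,\ul t))$.
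\end{proof}

Theorem~\ref{general} is contained in the following consequence.

\begin{Corollary}\label{rate}
There is a constant $C'$ such that $|\ehk(I,\Se)-\ehk(I,S_0)|\leq C'/N$ for all $N\gg0$ and all $\ul\epsilon\in\m^N$. If $R$ is Gorenstein and F-finite, the same holds for $|\s(\Se)-\s(S_0)|$.
\end{Corollary}

\begin{proof}
Since $J$ is $\m$-primary and $J^{(c+d)q}\subseteq J^{[q]}$, there is an integer $r$ with $\m^{rq}\subseteq\m J^{[q]}$ for all $q$. Given $N\geq rq_0$, take $q$ with $rq\leq N<rpq$. Dividing the inequality of Theorem~\ref{direct} by $Q^d$ and letting $Q\to\infty$ gives the bound $C/q\leq Crp/N$. The statement on F-signature follows from \eqref{signature}, whose proof did not use reducedness.
\end{proof}

\subsection{The rate of continuity}

The example with which we began, taken from \cite[Examples~4.1 and~4.2]{PS}, shows that the order $1/N$ cannot be improved.

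\begin{Example}
Let $R=k[[x,y,t]]$ with $k$ perfect, and let $N\geq2$. The ring $R/(xy)$ has Hilbert--Kunz multiplicity $2$ and F-signature $0$. For $R/(xy+t^N)$ these invariants are $2-1/N$ (\cite[Theorem~3.1]{Conca}) and $1/N$ (\cite[Example~18]{HL}).
\end{Example}

\subsection{A question}

Cox-Steib's theorem (\cite[Theorem~A]{CoxSteib}) gives continuity of Hilbert--Kunz multiplicity at a regular sequence in any complete F-finite local ring, provided that the quotient is equidimensional and generically reduced. Theorem~\ref{general} imposes no condition on the quotient, but requires $R$ to be Cohen--Macaulay. The two results may have a common generalization.

\begin{Question}
Let $\ul f$ be a regular sequence in a Noetherian local ring $(R,\m)$ of prime characteristic. Does $\ehk(R/(\ul f+\ul\epsilon))$ tend to $\ehk(R/(\ul f))$ as $\ul\epsilon$ tends to $0$ in the $\m$-adic topology?
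\end{Question}

\end{document}
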